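\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wF}{\widetilde{\mathcal{F}}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Hermitian--Einstein tangent bundles in a birational class}
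\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that every compact complex manifold has a blowup with stable tangent bundle. A projective manifold is rationally connected if and only if it has a birational model whose tangent bundle is Hermitian--Einstein, with positive constant, over a K\"ahler metric.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. If $X$ is K\"ahler--Einstein then its tangent bundle $T_X$ is Hermitian--Einstein, and hence slope polystable \cite{kob}. A K\"ahler--Einstein metric imposes strong birational restrictions on $X$. For example the Kodaira dimension must be $-\infty$, $0$ or $n$. It is natural to ask which of these restrictions follow from the weaker condition on $T_X$. In this note we answer that question, and we determine the projective birational classes in which the Einstein constant can be positive.

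Stability of $T_X$ has been studied one class of varieties at a time. Del Pezzo surfaces are treated by Fahlaoui \cite{fah} and toric surfaces by Hering, Nill and S\"u\ss{} \cite{hns}. Guenancia \cite{gue} proves semistability for mildly singular varieties with ample or trivial canonical class. Stability can fail even for Fano manifolds of Picard number one \cite{kan}, and it fails for every polarisation on $\mathbb{P}^1\times C$ when $C$ is a curve of positive genus.

The closest general result concerns the sign of the curvature.

\begin{theorem}[Li--Zhang--Zhang \cite{lzz}]\label{lzz}
A projective manifold $X$ is rationally connected if and only if there are a Hermitian metric $\om$ on $X$ and a Hermitian metric $h$ on $T_X$ whose mean curvature $\sqrt{-1}\Lambda_\om F_h$ is positive definite.
\end{theorem}

Here $\om$ need not be K\"ahler and the mean curvature need not be constant. We will obtain both properties on a birational model. Write $\mmin$ for the least slope of a quotient (Definition \ref{slopes}).

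\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n\geq2$.
\begin{enumerate}
\item There is a blowup $\wX$ of $X$ at finitely many points, and a Gauduchon metric on $\wX$, for which $T_{\wX}$ is stable. If $X$ is K\"ahler the metric can be taken K\"ahler.
\item Let $X$ be projective, $H$ an ample divisor and $\lambda<\mmin^H(T_X)$ a real number. There are a composition $\pi:\wX\to X$ of $n-1$ blowups with smooth centres and a K\"ahler class $\xi$ on $\wX$, with $\pi_*(\xi^{n-1})\equiv H^{n-1}$, for which $T_{\wX}$ is stable of slope $\lambda$. If $\lambda>\mmin^H(T_X)$, no birational morphism $\pi$ admits such a class.
\item A projective $X$ is rationally connected if and only if it is birational to a projective manifold whose tangent bundle is Hermitian--Einstein, with positive Einstein constant, with respect to a K\"ahler metric.
\end{enumerate}
\end{theorem}

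Stable bundles are Hermitian--Einstein \cite{uy,ly}. So by the first part a Hermitian--Einstein tangent bundle imposes no bimeromorphic restriction at all.

The third part is tied to a question arising from the work of Kebekus, Sol\'a Conde and Toma \cite{kst}. Let $\cR_X\subset T_X$ be the saturated subsheaf tangent to the fibres of the maximal rationally connected fibration. The \emph{positive part} of $T_X$ is the last term of its Harder--Narasimhan filtration whose graded pieces all have positive slope.

\begin{question}\label{question}
Does a projective manifold $X$ have a polarisation for which the positive part of $T_X$ is $\cR_X$?
\end{question}

Neumann \cite{neu} proved this for surfaces. Sol\'a Conde and Toma \cite{st} proved it in all dimensions with a movable curve class in place of a polarisation. We prove the birational form of the statement.

\begin{theorem}\label{mrc}
Every projective manifold is birational to a projective manifold $X'$ with an ample divisor for which the positive part of $T_{X'}$ is $\cR_{X'}$.
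\end{theorem}

\begin{remark}
We do not answer Question \ref{question} on $X$ itself. In Theorem \ref{main} a change of model is unavoidable, as $\mathbb{P}^1\times C$ shows.
\end{remark}

The principle behind Theorem \ref{main} is that a general blowup costs a proper subsheaf of $T_X$ more, per unit of rank, than it costs $T_X$. A single small blowup has a small effect. We use many points, or a centre of high degree, so that the effects add up to a prescribed amount. The difficulty is to control all subsheaves at once, including those which are singular along the centre or tangent to it.

Let $d_p(X)$ be the supremum of the degrees of the rank $p$ subsheaves of $T_X$.

\begin{proposition}\label{key}
Let $n\geq2$ and $t,\eta>0$.
\begin{enumerate}
\item[(a)] Let $\om$ be a Gauduchon metric on $X$. There are a blowup $\pi:\wX\to X$ at finitely many points and a Gauduchon metric on $\wX$, K\"ahler if $\om$ is, such that $\deg\pi^*L=\deg L$ for all line bundles $L$ and
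\[d_n(\wX)=d_n(X)-(n-1)t,\qquad d_p(\wX)\leq d_p(X)-pt+\eta\quad(0<p<n).\]
\item[(b)] Let $X$ be projective, polarised by an ample $\mathbb{Q}$-divisor $H$, and let $2\leq k<n$. There are a blowup $\pi:\wX\to X$ with smooth centre of codimension $k$, an ample $\mathbb{Q}$-divisor $\wH$ and a number $\theta$ with $|\theta-1|<\eta$, such that $\deg\pi^*L=\theta\deg L$ for all $L$ and
\begin{gather*}
|d_n(\wX)-d_n(X)+(k-1)t|\leq\eta,\\
d_p(\wX)\leq d_p(X)-\min(p,k-1)\,t+\eta\quad(0<p<n).
\end{gather*}
\end{enumerate}
\end{proposition}

Modulo linear functions, every concave function on $\{0,\dots,n\}$ vanishing at $0$ is a nonnegative combination of the functions $\min(p,k-1)$. Thus centres of all codimensions together can flatten the Harder--Narasimhan polygon.

\begin{remark}
Small exceptional divisors were used to shift a stability inequality by Buchdahl \cite{buch} for bundles, and by Stoppa \cite{stoppa} for the Donaldson--Futaki invariant; see also \cite{ds}. Buchdahl stabilises bundles on surfaces by choosing modifications along the exceptional curves, whereas for the tangent bundle the modification is forced. The idea of accumulating many small surgeries to remove an obstruction is familiar from Taubes' theorem on anti-self-dual metrics \cite{taubes}.
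\end{remark}

The proofs use three things:
\begin{enumerate}
\item a local formula for the transform of a subsheaf of $T_X$ (Lemma \ref{local});
\item bounds for the multiplicities of a subsheaf in terms of its degree;
\item for Theorem \ref{mrc}, an induction on Mori fibre spaces in which Fujita approximation makes the nonreduced parts of fibres negligible.
\end{enumerate}

\section{Some general facts}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. A Hermitian metric $\om$ is \emph{Gauduchon} if $dd^c\om^{n-1}=0$. Every compact complex manifold has one \cite{gau}.

\begin{definition}[Degrees and slopes]\label{slopes}
The degree of a torsion-free sheaf $\cG$ is $\int_X c_1(\det\cG)\wedge\om^{n-1}$, computed with any Hermitian metric on $\det\cG$. Its slope is its degree divided by its rank. It is \emph{stable} if every nonzero subsheaf of smaller rank has smaller slope. The infimum of the slopes of its nonzero torsion-free quotients is denoted by $\mmin(\cG)$, with $\mmin(0)=+\infty$.

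On a projective manifold we also allow, in place of $\om^{n-1}$, any nonnegative combination $\alpha$ of products of $n-1$ nef classes. We then write $\mmin^\alpha$, or $\mmin^H$ when $\alpha=H^{n-1}$.
\end{definition}

We have $d_n(X)=\deg T_X$, and $T_X$ is stable as soon as $d_p/p<d_n/n$ for $0<p<n$. If $\mu_1\geq\dots\geq\mu_n$ are the Harder--Narasimhan slopes of $T_X$, repeated according to rank, then
\begin{equation}\label{polygon}
d_p\leq\mu_1+\dots+\mu_p,\qquad d_n=\mu_1+\dots+\mu_n,\qquad\mu_n=\mmin(T_X).
\end{equation}

\begin{remark}\label{concave}
On a projective manifold $\mmin^\alpha(\cG)>-\infty$, because $\cG$ is a quotient of a sum of line bundles. As an infimum of linear functions, $\mmin^\alpha(\cG)$ is homogeneous and superadditive in $\alpha$. In particular, if it is positive for a product of nef classes, it stays positive when small ample classes are added to the factors. Also, an extension of sheaves with $\mmin^\alpha>0$ has $\mmin^\alpha>0$.
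\end{remark}

Let $\cF\subset T_X$ be saturated of rank $p$. A local generator of $\det\cF$ gives a local section $s$ of $\Lambda^pT_X$ whose zero set has codimension at least two. The sheaf $\cF$ is a subbundle exactly where $s\neq0$. The \emph{multiplicity} of $\cF$ along a connected submanifold $Z$ is the vanishing order of $s$ at a general point of $Z$.

Let $\pi:\wX\to X$ be the blowup of $Z$, with exceptional divisor $E$, and let $k\geq2$ be the codimension of $Z$. There is a unique saturated $\wF\subset T_{\wX}$ which agrees with $\cF$ off $E$, and every saturated subsheaf of $T_{\wX}$ arises in this way. Define the integer $a$ by
\[\det\wF=\pi^*\det\cF\otimes\cO(aE).\]
We call $\cF$ \emph{transverse} to a subspace $W\subset T_xX$ if $\cF$ is a subbundle near $x$ and $\cF_x\to T_xX/W$ has maximal rank.

\begin{lemma}\label{local}
If $\cF$ has multiplicity $m$ along $Z$ then $a\leq m$. If $\cF$ is transverse to $T_xZ$ at some point $x\in Z$ then $a=-\min(p,k-1)$.
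\end{lemma}

\begin{proof}
The section $s$ lifts to a meromorphic section of $\Lambda^pT_{\wX}$ of order $a$ along $E$. The holomorphic map $\Lambda^pd\pi$ sends this lift to $\pi^*s$, which has order $m$. So $a\leq m$.

In suitable coordinates $\pi$ is given by $z_1=u$, $z_i=uv_i$ for $2\leq i\leq k$, and $z_i=v_i$ for $i>k$. These formulae show that $d\pi$ identifies $T_{\wX}$ with the kernel of $\pi^*T_X\to N/\ell$. Here $N$ is the pullback to $E$ of the normal bundle of $Z$, and $\ell\subset N$ is the tautological line. Transversality is an open condition on $x\in Z$. So at a general point of $E$ the subbundle $\pi^*\cF$ maps to $N/\ell$ with rank $\min(p,k-1)$, and $\wF$ is the kernel of this map.
\end{proof}

For the results on rational connectedness we need the following theorems.

\begin{theorem}[Graber--Harris--Starr \cite{ghs}]\label{ghs}
A proper morphism to a smooth curve with rationally connected general fibre has a section. The base of a maximal rationally connected fibration is not uniruled. A fibration with rationally connected general fibre induces a birational map between the maximal rationally connected quotients of its source and its target.
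\end{theorem}

\begin{theorem}[Birkar--Cascini--Hacon--McKernan \cite{bchm}]\label{bchm}
Let $W\to B$ be a surjective morphism of projective manifolds with connected uniruled general fibre. Then $W$ is birational over $B$ to a Mori fibre space $Y\to B'$ over $B$. Thus $Y$ is projective, $\mathbb{Q}$-factorial and terminal, $\dim B'<\dim Y$, $\rho(Y/B')=1$, and $-K_Y$ is ample over $B'$.
\end{theorem}

\begin{theorem}[Greb--Kebekus--Kov\'acs--Peternell \cite{gkkp}, Zhang \cite{zhang}]\label{gkkp}
Let $\Phi$ be a klt Fano variety and $q\geq1$. Then $\Phi$ is rationally connected and $H^0(\Phi,\Omega^{[q]}_\Phi)=0$. A $\mathbb{Q}$-Cartier reflexive subsheaf of rank one of $\Omega_\Phi^{[q]}$ has Iitaka dimension at most $q$.
\end{theorem}

\begin{theorem}[Fujita approximation; Kaveh--Khovanskii \cite{kk}, Cutkosky \cite{cut}]\label{fujita}
Let $F$ be an integral projective scheme of dimension $f$ over a field. Let $R_\bullet$ be a graded linear series on $F$ with $\dim R_m\sim vm^f/f!$, where $v>0$. Then for $m\gg0$ the image of $F$ under $R_m$ has dimension $f$, and its degree is asymptotic to $vm^f$.
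\end{theorem}

\begin{theorem}[Bogomolov--McQuillan; see \cite{kst}]\label{bm}
For any ample divisor on a projective manifold, the positive part of the tangent bundle is a foliation with algebraic leaves, and its general leaf is rationally connected.
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{mrc}}

We first prove Proposition \ref{key} and deduce the first two parts of Theorem \ref{main}. We then prove Theorem \ref{mrc}, which gives the third part.

\begin{proof}[Proof of Proposition \ref{key}(a)]
Fix finitely many coordinate charts, with relatively compact subsets which still cover $X$. Scale the coordinates so that $\om_0=dd^c|z|^2$ satisfies $\om_0\leq\om\leq C\om_0$ on each chart. For small $R$ we can find $N\geq cR^{-2n}$ disjoint coordinate balls $B_i$ of radius $R$, with $c>0$ independent of $R$. Let $\wX$ be the blowup of their centres $x_i$, with exceptional divisors $E_i$. Define $\eps>0$ by $N\eps^{n-1}=t$. Then
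\begin{equation}\label{small}
(\eps/R^2)^{n-1}\leq tR^2/c\longrightarrow0\qquad\text{as }R\to0.
\end{equation}

\emph{The metric.} Let $\chi$ be a cutoff function on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,1)$. Centre the coordinates at $x_i$. The form
\[\vartheta_i=dd^c\big(\chi(|z|/R)\log(|z|^2/R^2)\big)\]
on $B_i\setminus\{x_i\}$ extends to a smooth closed form on $\wX$. It is supported over $B_i$, represents $-E_i$, and restricts to the Fubini--Study form on $E_i$. When $R=1$ the form $\om_0+\eps\vartheta_i$ is positive on the blown-up ball for all small $\eps$. By scaling and \eqref{small}, it is positive in our situation once $R$ is small.

If $\om$ is K\"ahler we take $\widetilde\om=\pi^*\om+\eps\sum\vartheta_i$. In general we put
\[\Omega=\pi^*\om^{n-1}+\sum_i\big((\om_0+\eps\vartheta_i)^{n-1}-\om_0^{n-1}\big).\]
Each summand is closed and compactly supported over $B_i$, so $dd^c\Omega=0$. The form $\Omega$ is strictly positive because $\om\geq\om_0$. Hence $\Omega=\widetilde\om^{n-1}$ for a Gauduchon metric $\widetilde\om$ \cite{mic}.

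In both cases $\deg\cO(E_i)=\int_{E_i}\widetilde\om^{n-1}=\eps^{n-1}$. A line bundle $L$ on $X$ has a metric which is flat near the images of the supports of the $\vartheta_i$, so $\deg\pi^*L=\deg L$. The formula for $d_n(\wX)$ follows.

\emph{Multiplicities.} Let $\cF\subset T_X$ be saturated of rank $p<n$, with multiplicity $m_i$ at $x_i$. The currents $dd^c\log|s|^2_\om$, for local generators $s$ of $\det\cF$, glue to a closed current $\Theta$. It differs from minus a Chern form of $\det\cF$ by $dd^c$ of an integrable function. Therefore
\[\int_X\Theta\wedge\om^{n-1}=-\deg\cF.\]
The curvature of $\Lambda^pT_X$ is bounded and $s$ is holomorphic. So there is a constant $C_1$, independent of $\cF$, such that $\Theta+C_1\om_0\geq0$ on each chart. This closed positive current has Lelong number $m_i$ at $x_i$. By monotonicity,
\[m_iR^{2n-2}\leq\int_{B_i}(\Theta+C_1\om_0)\wedge\om_0^{n-1}\leq\int_{B_i}(\Theta+C_1\om)\wedge\om^{n-1}.\]
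The last integrand is nonnegative on all of $X$. Summing over $i$ gives
\begin{equation}\label{lelong}
R^{2n-2}\sum_im_i\leq C_2-\deg\cF,\qquad C_2=C_1\int_X\om^n.
\end{equation}
In particular $d_p(X)\leq C_2$.

\emph{Degrees.} By Lemma \ref{local}, the coefficient $a_i$ of $E_i$ equals $-p$ if $m_i=0$, and is at most $m_i$ otherwise. In either case $a_i\leq-p+nm_i$. Put $\sigma=n(\eps/R^2)^{n-1}$. When $\sigma\leq1$, \eqref{lelong} gives
\[\deg\wF\leq\deg\cF-pt+\sigma(C_2-\deg\cF)\leq d_p(X)-pt+\sigma\big(C_2-d_p(X)\big).\]
The last term is independent of $\cF$ and tends to $0$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
\emph{The centre.} Call a saturated subsheaf $\cF\subset T_X$ of rank $0<p<n$ \emph{large} if $\deg\cF>d_p(X)-nt$. By Grothendieck's lemma \cite[Lemma 1.7.9]{hl}, the quotients $T_X/\cF$ by large subsheaves are parametrised by a subscheme $Q$ of finite type of the Quot scheme.

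Let $x\in X$ and let $W\subset T_xX$ have codimension $k$. Transversality to $W$ says that the fibre of $T_X/\cF$ at $x$, and the quotient of this fibre by the image of $W$, both have the least possible dimension. So it defines an open subset of $Q$. Every point of $Q$ lies in such a subset, and $x$ can be chosen outside any given finite set. Since $Q$ is Noetherian, there are finitely many pairs $(x_i,W_i)$, with the $x_i$ distinct, such that each large subsheaf is transverse to some $W_i$.

For large divisible $\delta$, choose $k$ sections of $\delta H$ which vanish at each $x_i$, whose differentials there cut out $W_i$, and which are otherwise general. By Bertini's theorem their zero locus $Z$ is smooth of codimension $k$. It is connected because $k<n$, and $T_{x_i}Z=W_i$. Let $\wX$ be the blowup of $Z$.

\emph{The polarisation.} The divisor $M=\delta\pi^*H-E$ defines a morphism $\wX\to\mathbb{P}^{k-1}$, and $E=Z\times\mathbb{P}^{k-1}$. For rational $0<u<1$ the class
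\[\wH=\pi^*H-\frac u\delta E=(1-u)\pi^*H+\frac u\delta M\]
is ample, since it is ample for small $u$ and nef for $u=1$. We have $M^k=0$ and $\pi_*(M^j)=\delta^jH^j$ for $j<k$. It follows that $\deg\pi^*L=\theta\deg L$ and $\deg\cO(E)=\tau$, where
\[\theta=\sum_{j<k}\binom{n-1}{j}u^j(1-u)^{n-1-j},\qquad\tau=\binom{n-1}{k-1}u^{k-1}(1-u)^{n-k}\,\delta H^n.\]
Let $\delta\to\infty$ and choose $u\to0$ so that $\tau\to t$. Then $\theta\to1$, and $d_n(\wX)=\theta d_n(X)-(k-1)\tau$ has the required limit.

\emph{Degrees.} If $\cF$ is large, Lemma \ref{local} gives
\[\deg\wF\leq\theta d_p(X)-\min(p,k-1)\,\tau,\]
which again has the required limit.

For the other subsheaves, fix $j_0$ such that all the bundles $\Omega^p_X(j_0H)$ are globally generated. Let $\cF$ have multiplicity $m$ along $Z$. Contracting $\det\cF\to\Lambda^pT_X$ with a general section of $\Omega^p_X(j_0H)$ gives an effective divisor $D$ of degree $j_0H^n-\deg\cF$, with multiplicity at least $m$ along $Z$. From $(\pi^*D-mE)\cdot M^{k-1}\cdot\pi^*H^{n-k}\geq0$ we get $m\delta H^n\leq\deg D$. Lemma \ref{local} now gives
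\[\deg\wF\leq\theta\deg\cF+m\tau\leq\Big(\theta-\frac{\tau}{\delta H^n}\Big)\deg\cF+\frac{j_0\tau}{\delta}.\]
For large $\delta$ the right side is increasing in $\deg\cF$. If $\cF$ is not large we may therefore replace $\deg\cF$ by $d_p(X)-nt$. The resulting bound is independent of $\cF$ and tends to $d_p(X)-nt$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
Proposition \ref{key}(a) gives
\begin{equation}\label{gap}
\frac{d_p(\wX)}p-\frac{d_n(\wX)}n\leq\frac{d_p(X)}p-\frac{d_n(X)}n-\frac tn+\eta\qquad(0<p<n).
\end{equation}
This is negative for large $t$, which proves part 1.

For part 2, let $\mu_i$ be as in \eqref{polygon}. Define $\kappa>0$ by $\lambda=\mu_n-\kappa(n-1)/2$, and put
\[t_k=\mu_{k-1}-\mu_k+\kappa>0\qquad(2\leq k\leq n).\]
For $1\leq p\leq n$ we have
\[\sum_{k}\min(p,k-1)\,t_k=\sum_{i\leq p}\sum_{k>i}t_k=\sum_{i\leq p}\big(\mu_i-\mu_n+(n-i)\kappa\big),\]
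and therefore
\begin{equation}\label{flat}
\mu_1+\dots+\mu_p-\sum_k\min(p,k-1)\,t_k=p\Big(\lambda-\frac{\kappa(n-p)}2\Big).
\end{equation}

Apply Proposition \ref{key}(b) successively for $k=2,\dots,n-1$, with $t=t_k$. Then multiply the polarisation by the real constant, close to $1$, which makes pullback from $X$ preserve degrees. Finally apply Proposition \ref{key}(a) to a K\"ahler form in this class, choosing $t$ so that the slope of the tangent bundle is exactly $\lambda$. By \eqref{flat} with $p=n$, this $t$ tends to $t_n$ as $\eta\to0$. By \eqref{polygon} and \eqref{flat} the resulting manifold satisfies
\[\frac{d_p(\wX)}p\leq\lambda-\frac{\kappa(n-p)}2+o(1)\qquad(0<p<n)\]
as $\eta\to0$. So $T_{\wX}$ is stable for small $\eta$.

Conversely let $\pi:\wX\to X$ be any birational morphism from a projective manifold, and let $\xi$ be a K\"ahler class with $\pi_*(\xi^{n-1})\equiv H^{n-1}$. A quotient $\cG$ of $T_X$ of slope $\mu_n$ induces a torsion-free quotient $\widetilde\cG$ of $T_{\wX}$. The differential $d\pi$ gives a nonzero map $\det\widetilde\cG\to\pi^*\det\cG$. So $\widetilde\cG$ has slope at most $\mu_n$, and the same holds for $T_{\wX}$ if it is semistable.
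\end{proof}

The proof of Theorem \ref{mrc} is by induction along fibrations. Nonreduced fibres lower the degree of the part of the tangent bundle that comes from the base. The next lemma makes this loss arbitrarily small.

Let $g:W\to B$ be a surjective morphism of projective manifolds. Put
\[\operatorname{Ram}(g)=\sum_F(e_F-1)F.\]
The sum is over the prime divisors $F$ whose image is a divisor $P\subset B$, and $e_F$ is the coefficient of $F$ in $g^*P$. We omit pullbacks from $B$ in intersection numbers.

\begin{lemma}\label{ram}
Suppose that $g$ has rationally connected general fibre of dimension $f\geq1$, and that $b=\dim B\geq1$. Let $L$ be very ample on $W$, let $A$ be ample on $B$, and let $\eta>0$. There are a birational morphism $W'\to W$ from a projective manifold, which is an isomorphism over the generic point of $B$, and a semiample $\mathbb{Q}$-divisor $M$ on $W'$, equal to $L$ on the generic fibre, such that $g':W'\to B$ satisfies
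\[\operatorname{Ram}(g')\cdot M^f\cdot A^{b-1}<\eta.\]
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_r$ be the images of the components of $\operatorname{Ram}(g)$. Apply Theorem \ref{ghs} over a general complete intersection curve in $B$. The total space over this curve is smooth, so a section meets each fibre in a reduced component. Hence some prime divisor $F_i$ with $e_{F_i}=1$ dominates $P_i$. Let $G$ be the sum of all the other prime divisors which dominate one of the $P_i$. Let $V$ be the generic fibre of $g$ and $v=(L|_V)^f$.

Fix $i$ and work over the local ring of $P_i$, with uniformiser $\varpi$. For $0\neq s\in H^0(V,mL)$ and a component $F$ of the special fibre, put $a_F=\ord_F(s)$. We claim that
\begin{equation}\label{izumi}
|a_F/e_F-a_{F'}/e_{F'}|\leq Cm
\end{equation}
for all $F,F'$, with $C$ independent of $s$ and $m\geq1$. Multiplying $s$ by a power of $\varpi$, we may assume that all $a_F\geq0$ and that $a_F<e_F$ for some $F$. The horizontal part of the divisor of $s$ is effective, so for each $F$
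\[\sum_{F'}a_{F'}\,(F'\cdot F\cdot L^{f-1})\leq m\,(F\cdot L^f).\]
Thus $a_{F'}\leq C'(m+a_F)$ whenever $F'$ meets $F$. The special fibre is connected, and \eqref{izumi} follows.

By \eqref{izumi} there is an integer $c>0$ such that, for all $m$ and $i$, the stalk of $\mathcal{E}_m=g_*\cO(mL+mcG)$ at the generic point of $P_i$ is
\[\Lambda_m=\{s\in H^0(V,mL):\ord_{F_i}(s)\geq0\}.\]
This is a free module of rank $h^0(V,mL)$. Since $e_{F_i}=1$, the kernel of restriction to $F_i$ is $\varpi\Lambda_m$. The restrictions therefore form a graded linear series $R_\bullet$ on the generic fibre of $F_i\to P_i$, with
\[\dim R_m=h^0(V,mL)\sim vm^f/f!.\]
Given $\eta'>0$, Theorem \ref{fujita} provides an $m$ such that, for every $i$, the image under $R_m$ has degree at least $(1-\eta')vm^f$.

The base locus of $g^*\mathcal{E}_m\to\cO(mL+mcG)$ lies in $G$. Resolve it by a morphism $W'\to W$ which is an isomorphism outside $G$, and let $M'$ be the moving part. Then $M=\frac1mM'+jA$ is semiample for large $j$.

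Over the generic point of $P_i$ the whole fibre of $g'$ has $M$-degree $v$. The strict transform of $F_i$ accounts for at least $(1-\eta')v$. The other components, counted with multiplicity, account for at most $\eta'v$. Since $\operatorname{Ram}(g')$ lies over the $P_i$,
\[\operatorname{Ram}(g')\cdot M^f\cdot A^{b-1}\leq\eta'v\sum_iP_i\cdot A^{b-1}.\]
This is less than $\eta$ for small $\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mrc}]
By Theorem \ref{bm} the positive part of the tangent bundle is always contained in $\cR$. It contains every subsheaf with $\mmin>0$. So it is enough to find a polarised model $X'$ with $\mmin(\cR_{X'})>0$. We use induction on $n=\dim X$. If $X$ is not uniruled then $\cR_X=0$ and there is nothing to prove.

Let $X$ be uniruled. Among the Mori fibre spaces birational to $X$ choose one whose base has the largest dimension $b$, and put $f=n-b$. By induction the base has a smooth projective model $B$ with an ample divisor $A$ such that $\mmin^A(\cR_B)>0$. Apply Theorem \ref{bchm} to a smooth model of $X$ which maps to $B$. We get a Mori fibre space $Y\to B'$ over $B$. The morphism $B'\to B$ has connected fibres, so it is birational by the maximality of $b$. Let $W\to Y$ be a resolution and $g:W\to B$ the induced morphism. Put $\cV=\ker dg$.

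\emph{The fibre directions.} Let $L_0$ be the pullback to $W$ of an ample divisor on $Y$. We claim that $\mmin(\cV)>0$ with respect to $A^bL_0^{f-1}$.

Let $\cG$ be a torsion-free quotient of $\cV$ of rank $q\geq1$. Let $\Phi$ be a general fibre of $Y\to B'$; it is a terminal Fano variety. The dual of $\det\cG$ induces a reflexive subsheaf $\mathcal{A}\subset\Omega^{[q]}_\Phi$ of rank one. It is the restriction of a Weil divisor class on $Y$, so it is $\mathbb{Q}$-Cartier and numerically a multiple of $-K_\Phi$.

If the multiple is positive then $\mathcal{A}$ is ample, so $q=f$ by Theorem \ref{gkkp}. This is impossible because $-K_\Phi$ is ample. If the multiple is zero then $\mathcal{A}$ is torsion. Its index one cover is then a klt Fano variety with a nonzero reflexive $q$-form, again contradicting Theorem \ref{gkkp}. So the multiple is negative, and the degree of $\cG$ is a positive integer. This proves the claim.

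By Remark \ref{concave} the claim also holds with $L_0$ replaced by some very ample divisor $L$ on $W$. If $b=0$ we are done, so assume $b\geq1$. Apply Lemma \ref{ram}, with $\eta$ to be chosen, and rename $W',g'$ as $W,g$. Put
\[\alpha_j=A^{b-j}M^{f-1+j}\qquad(0\leq j\leq b).\]
The polarised general fibre has not changed, so $\mmin^{\alpha_0}(\cV)>0$.

\emph{The base directions.} By Theorem \ref{ghs}, $\cR_W$ is generically the inverse image of $g^*\cR_B$ under $dg$. Consider the exact sequence
\[0\to\cV\to\cR_W\to\cQ\to0,\qquad\cQ=dg(\cR_W)\subset g^*T_B.\]
The sheaf $\cQ$ is trivial on a general fibre, so $\mmin^{\alpha_0}(\cQ)\geq0$. We claim that $\mmin^{\alpha_1}(\cQ)>0$ if $\eta$ is small. We may assume $\cR_B\neq0$. Put $\mu=\mmin^A(\cR_B)$, and let $v$ be the degree of $L$ on the general fibre.

Near a general point of a prime divisor $F$ lying over a divisor of $B$, the map $g$ has the form $(w_1^{e_F},w_2,\dots,w_b)$. So $\cQ$ has colength at most $e_F-1$ in $g^*\cR_B$ along $F$. The two sheaves agree along divisors which dominate $B$.

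Let $\cG$ be a nonzero torsion-free quotient of $\cQ$. Let $C\subset B$ be the intersection of $b-1$ general members of $|lA|$, with $l$ large and divisible. By the Mehta--Ramanathan theorem \cite[Section 7.2]{hl}, $\mmin(\cR_B|_C)=l^{b-1}\mu$. Cut $g^{-1}(C)$ by $f$ general members of a free system $|l'M|$. This gives a smooth curve $C'$ of class $l^{b-1}(l')^f\alpha_1$ and of degree $(l')^fv$ over $C$. It avoids any given subset of codimension two in $W$, and the preimage of any given subset of codimension two in $B$.

In characteristic zero, pullback by a finite map of smooth curves multiplies $\mmin$ by the degree. Also $\cQ|_{C'}$ has colength at most $\operatorname{Ram}(g)\cdot C'$ in $g^*\cR_B|_{C'}$. Computing the degree of $\cG|_{C'}$ and dividing by $l^{b-1}(l')^f$, we find
\[c_1(\cG)\cdot\alpha_1\geq v\mu-\operatorname{Ram}(g)\cdot\alpha_1>v\mu-\eta.\]
The choice $\eta=v\mu/2$ proves the claim.

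\emph{Conclusion.} For rational $\eps>0$ the class $A+\eps M$ is nef, and
\[(A+\eps M)^{n-1}=\sum_{j=0}^b\binom{n-1}{b-j}\eps^{f-1+j}\alpha_j.\]
Use Remark \ref{concave} with respect to this class. For some $c>0$ we have
\[\mmin(\cV)\geq c\,\eps^{f-1}-O(\eps^f),\qquad\mmin(\cQ)\geq c\,\eps^f-O(\eps^{f+1}).\]
Both are positive for small $\eps$, and hence so is $\mmin(\cR_W)$. Adding a small ample class to $A+\eps M$ preserves this and gives the required polarisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $X$ be rationally connected. Theorem \ref{mrc} gives a polarised model $X'$ with $\mmin(T_{X'})>0$. Part 2 then gives a model whose tangent bundle is stable of positive slope for a K\"ahler class. By Uhlenbeck--Yau \cite{uy} it is Hermitian--Einstein, and the Einstein constant has the sign of the slope.

Conversely suppose that $T_{X'}$ is Hermitian--Einstein with positive constant over a K\"ahler metric. Then it is semistable, so $\mmin(T_{X'})>0$. Suppose that $X'$ is not rationally connected. A smooth model $Z$ of its maximal rationally connected quotient has positive dimension and is not uniruled. By \cite{bdpp}, $K_Z$ is pseudoeffective. The dual of $\det(T_{X'}/\cR_{X'})$ contains the pullback of $K_Z$, so it is pseudoeffective too. Thus $T_{X'}/\cR_{X'}$ is a nonzero quotient of degree at most $0$, a contradiction.
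\end{proof}

\begin{remark}
By \eqref{gap}, point blowups make the tangent bundle stable whenever the total degree $t>0$ of the exceptional divisors exceeds
\[t_0=n\max_{0<p<n}\Big(\frac{d_p(X)}p-\frac{d_n(X)}n\Big).\]
This threshold is exact for general points. If $t<t_0$, a subsheaf which nearly attains the maximum is a subbundle at these points, and by Lemma \ref{local} its transform still destabilises.
\end{remark}

\begin{example}[Ruled surfaces]
Let $X=\mathbb{P}^1\times C$, where $C$ has genus $\gamma\geq1$, and give the two factors areas $x$ and $y$. The two summands of $T_X$ have degrees $2y$ and $(2-2\gamma)x$, so $T_X$ is always unstable. Fix $t>2y+(2\gamma-2)x$. After blowing up many well separated points, with exceptional curves of equal area and total area $t$, the tangent bundle is stable.
\end{example}

\begin{example}[Classes without Fano models]
Krylov \cite{kry} constructed rationally connected varieties which are not birational to any variety of Fano type. Their birational classes contain no K\"ahler--Einstein manifold. By Theorems \ref{main} and \ref{mrc}, each of these classes contains K\"ahler manifolds with Hermitian--Einstein tangent bundle of positive, of zero and of negative Einstein constant.
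\end{example}

\end{document}
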